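\documentclass[reqno]{amsart}
\usepackage[a4paper, left=3cm, textwidth=15cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\YM}{\operatorname{YM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Minimizing Yang--Mills cones over instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986, Brezis, Coron and Lieb proved that the singularities of energy minimizing maps from $\R^3$ to $S^2$ have degree $\pm1$. For $SU(2)$ Yang--Mills minimizers in dimension five, the role of rational maps is played by instantons on $S^4$, and Petrache showed that the cone over the basic instanton is minimizing. We prove that the cone over an instanton of charge $k\geqslant6$ is never minimizing. We also prove that Petrache's example is the only minimizing cone over an instanton of charge one or two, or over a Jackiw--Nohl--Rebbi instanton of any charge. Only the remaining instantons of charge $3$, $4$ and $5$ are left undecided. A main ingredient is a bound on the volume of the ADHM map $S^4\to\HH P^k$, which is sharp for $k=1$.
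\end{abstract}

\maketitle

\section{Introduction}
The Yang--Mills energy of a connection $A$ on an $SU(2)$-bundle over a Riemannian manifold $M$ is
\[
\YM(A;M):=\int_M|F_A|^2,\qquad |F_A|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2 .
\]
Here we identify $SU(2)$ with the unit quaternions and use the quaternion norm on its Lie algebra $\im\HH$. On the round sphere $S^4$, the Chern--Weil formula gives
\begin{equation}\label{CW}
\YM(A;S^4)=4\pi^2k+2\int_{S^4}|F_A^-|^2,
\end{equation}
where the integer $k$ is the charge of the bundle and $F_A^-$ is the anti-self-dual part of the curvature. We call $A$ an \emph{instanton} if $F_A^-=0$ and $k\geqslant1$. A reflection reduces the anti-self-dual case to this one. The \emph{basic instanton} is the rotationally invariant instanton of charge one.

In dimension five the energy is supercritical. Petrache and Rivi\`ere \cite{PR} solved the Plateau problem for $\YM$ in a space of weak connections and showed that minimizers have isolated singularities. Such singularities are modelled on cones $\hat A$, that is, on pull-backs of connections $A$ on $S^4$ under the radial projection (see \cite{Yang,CP} for the uniqueness of tangent cones). This leads to the question of which cones are minimizing.

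We call a connection on the closed ball $B^5_{r_0}$ \emph{admissible} if it has finite energy and is a smooth connection on a smooth bundle away from finitely many interior points. These are the connections on bundles with defects of \cite{PR}. The cone $\hat A$ is \emph{minimizing} if no admissible connection which agrees with $\hat A$ near $\p B^5_{r_0}$ has less energy. By scaling, the radius $r_0$ plays no role.

For harmonic maps the corresponding question was answered by Brezis, Coron and Lieb \cite{BCL}: the only non-constant minimizing cones from $\R^3$ to $S^2$ are orthogonal transformations of $x/|x|$. Hardt, Kinderlehrer and Lin \cite{HKL} bounded the degree of singularities for more general energies, and maps into complex projective space were recently studied by Gianocca, Guerra and Ziener \cite{GGZ}. On the Yang--Mills side, Petrache \cite{Pe} proved that the cone over the basic instanton is minimizing, and Martinazzi and Rivi\`ere \cite{MR} developed the analogue of the dipole construction. To our knowledge, there was no charge $k\geqslant2$ for which it was known whether minimizing instanton cones exist.

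Local variations cannot decide this. Suppose that a connection $B$ has no radial component, and regard it as a path $B(r)$ of connections on $S^4$. Then
\begin{equation}\label{slices}
\YM(B;B^5_{r_0})=\int_0^{r_0}\Big(\YM(B(r);S^4)+r^2\|\p_rB\|^2_{L^2(S^4)}\Big)\,dr .
\end{equation}
Thus an instanton cone has energy $4\pi^2kr_0$, and by \eqref{CW} it minimizes among all competitors which are singular only at the origin. Moving the vertex shows that a minimizing cone must be \emph{balanced},
\begin{equation}\label{bal}
\int_{S^4}X\,|F_A|^2(X)=0\in\R^5 .
\end{equation}
However, every instanton can be balanced by a M\"obius transformation, by Hersch's argument \cite{He}. So one has to split the singularity. For rational maps this is done in \cite{BCL} with the M\"obius group of the target, which has no direct counterpart for instantons.

Our two main results are the following.

\begin{thm}\label{thm large}
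The cone over an $SU(2)$-instanton of charge $k\geqslant6$ is not minimizing.
\end{thm}

\begin{thm}\label{thm small}
Let $A$ be an $SU(2)$-instanton of charge $k\leqslant2$, or a Jackiw--Nohl--Rebbi instanton of any charge. Then $\hat A$ is minimizing if and only if $A$ is the basic instanton.
\end{thm}

The ``if'' part of Theorem \ref{thm small} is Petrache's theorem. The Jackiw--Nohl--Rebbi family is recalled in section \ref{sec JNR}. Note that these results fall short of a full classification. We do not decide the instantons of charge $3$, $4$ and $5$ outside this family (see Remark \ref{rmk gap}). Nor do we treat cones over Yang--Mills connections which are neither self-dual nor anti-self-dual, such as those of \cite{SSU}.

To prove Theorem \ref{thm large}, we use the ADHM construction, which realizes the bundle as a subbundle of the trivial bundle with fibre $\HH^{k+1}$. Every unit vector in $\HH^{k+1}$ then defines a section. We deform $A$ into the flat connection for which the direction of this section is parallel, and the charge is lost at the zeros of the section. As in \cite{BCL,HKL}, we do not estimate a single competitor but average over a compact family. The intermediate connections are not self-dual. Nevertheless, their mean energy is controlled by $k$ and by the volume of the associated map from $S^4$ to $\HH P^k$. The following inequality controls this volume.

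\begin{thm}\label{thm volume}
The ADHM map $S^4\to\HH P^k$ of an instanton of charge $k$ is weakly conformal. If its volume is $z^2$ times that of a projective line, with $z>0$, then
\[
\sqrt k\leqslant z\leqslant\sqrt{3k+1}-1 .
\]
\end{thm}

For Theorem \ref{thm small} we instead move a single unit of charge away from the vertex, along a short path of exact instantons. In charge two the balancing condition singles out a normal form in each orbit of the M\"obius group, and this normal form provides the path.

\section{The volume of the ADHM map}\label{sec ADHM}
In this section we prove Theorem \ref{thm volume}. We use the stereographic coordinate $x=\sum_{\mu=0}^3x_\mu e_\mu\in\HH$, where $e_0,\dots,e_3$ is the standard basis, and write
\[
X=\big((1-|x|^2)v,\,2xv\big)\in S^4\subset\R^5,\qquad v:=\frac1{1+|x|^2}.
\]
The round metric is $4v^2|dx|^2$. Pointwise norms in this section and in Lemma \ref{lem mean} refer to the flat metric.

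We need some elementary facts about quaternionic two-forms. The form $dx\wedge d\bar x$ is self-dual and $d\bar x\wedge dx$ is anti-self-dual. Both have values in $\im\HH$, with three orthogonal components of squared norm $8$. If $m\in\im\HH$, then $dx\,m\wedge d\bar x$ is real valued and anti-self-dual with squared norm $8|m|^2$, while $d\bar x\,m\wedge dx$ is real valued and self-dual.

The ADHM theorem \cite{ADHM,At,CWS} states that every instanton of charge $k$ arises as follows. There are quaternionic $(k+1)\times k$ matrices $a,b$ such that $b^*b$ is invertible and, with
\[
D(x):=a+bx,\qquad R:=D^*D,
\]
the matrix $R(x)$ is real and invertible for all $x$. The bundle is the quaternionic line bundle $E=\ker D^*\subset\HH^{k+1}$, which extends smoothly over $\infty$, and the connection is the induced one. Thus $A=N^*dN$ for a local unit section $N$ of $E$. The \emph{ADHM map} sends a point of $S^4$ to the fibre of $E$ over it. Replacing $D$ by $VDT$ with $V\in Sp(k+1)$ and $T\in GL(k,\R)$ does not change the gauge class of $A$.

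Let $f:=R^{-1}$ and $K:=DR^{-1/2}$, so that $(N,K)\in Sp(k+1)$. Differentiating $D^*N=0$ yields
\begin{equation}\label{dN}
dN=NA+K\,d\bar x\,q,\qquad q:=-R^{-1/2}b^*N\in\HH^k,
\end{equation}
and hence $F_A=\sum_j\bar q_j\,dx\wedge d\bar x\,q_j$. By \eqref{dN} the ADHM map is weakly conformal and induces the metric $u^2|dx|^2$, where $u:=|q|$. In this normalization a projective line has volume $\pi^2/6$, and therefore
\begin{equation}\label{defz}
\int_{\R^4}u^4=\frac{\pi^2}6z^2 .
\end{equation}

Let $P$ and $Q$ be the real and the imaginary part of the matrix $qq^*$. At a given point, an orthogonal change of basis in $\R^k$ makes $P$ diagonal. Then the quaternions $q_j$ are mutually orthogonal, and with $\lambda_j:=|q_j|^2$ we have
\[
|P|^2=\sum_j\lambda_j^2,\qquad |Q|^2=\sum_{i\neq j}\lambda_i\lambda_j,\qquad |P|^2+|Q|^2=u^4 .
\]
For $i\neq j$ the quaternion $q_i\bar q_j$ is imaginary, and conjugation by a unit imaginary quaternion is a rotation of $\im\HH$ with trace $-1$. It follows that
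\begin{equation}\label{normF}
|F_A|^2=24|P|^2-8|Q|^2=24u^4-32|Q|^2 .
\end{equation}
Integrating, we get
\begin{equation}\label{intQ}
16\int_{\R^4}|Q|^2=2\pi^2(z^2-k).
\end{equation}

Next we differentiate $u^2$. Put $\Xi:=b^*D=\sum_\mu\Xi_\mu e_\mu$ with real matrices $\Xi_\mu$. Since $\p_\mu R=\bar e_\mu\Xi+\Xi^*e_\mu$ is real for every $\mu$, the matrices $\Xi_\mu$ are symmetric and
\begin{equation}\label{dR}
\p_\mu R=2\Xi_\mu .
\end{equation}
For the rest of this section we arrange that $b^*b=1$, and we set
\[
S_\mu:=R^{-1/2}\Xi_\mu R^{-1/2},\qquad S:=\sum_\mu S_\mu e_\mu,\qquad\sigma:=\sum_\mu S_\mu^2 .
\]
The following computation is similar to the one behind the standard formula for the ADHM charge density \cite{Os}.

\begin{prop}\label{prop lap}
We have
\[
-\Delta u^2=|F_A|^2-8u^4-8|S^*q|^2\qquad\text{and}\qquad|\nabla u^2|\leqslant4u\,|S^*q| .
\]
\end{prop}

\begin{proof}
From $NN^*=1-DfD^*$ we obtain $qq^*=f-SS^*$, that is,
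\[
P=f-\sigma,\qquad Q=-\sum_{\mu<\nu}[S_\mu,S_\nu]\,e_\mu\bar e_\nu .
\]
In $|Q|^2$ the mixed terms cancel by the Jacobi identity. Hence
\begin{equation}\label{Qid}
|Q|^2=\sum_{\mu<\nu}\big|[S_\mu,S_\nu]\big|^2=\tr\sigma^2-\sum_{\mu,\nu}\tr(S_\mu S_\nu S_\mu S_\nu).
\end{equation}
Since $SS^*=\sigma-Q$ and $qq^*=P+Q$, we also have
\begin{equation}\label{Sq}
|S^*q|^2=\tr(P\sigma)-|Q|^2 .
\end{equation}
Now $u^2=\tr f-\sum_\nu\tr(\Xi_\nu f\Xi_\nu f)$. The rules $\p_\mu\Xi_\nu=\delta_{\mu\nu}$ and $\p_\mu f=-2f\Xi_\mu f$ give
\begin{align*}
\p_\mu u^2&=-4\tr(fS_\mu)+4\tr(\sigma S_\mu)=-4\tr(PS_\mu),\\
\sum_\mu\p_\mu\tr(fS_\mu)&=4\tr f^2-4\tr(f\sigma),\\
\sum_\mu\p_\mu\tr(\sigma S_\mu)&=6\tr(f\sigma)-4\tr\sigma^2-2\sum_{\mu,\nu}\tr(S_\mu S_\nu S_\mu S_\nu).
\end{align*}
Together with \eqref{Qid} and \eqref{Sq} this yields
\begin{align*}
-\tfrac14\Delta u^2&=4\tr f^2-10\tr(f\sigma)+6\tr\sigma^2-2|Q|^2\\
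&=4|P|^2-2\tr(P\sigma)-2|Q|^2\\
&=4|P|^2-4|Q|^2-2|S^*q|^2 .
\end{align*}
The first claim now follows from \eqref{normF}.

For the second claim, observe that the four vectors $\bar e_\mu q\in\HH^k$ are orthogonal and have length $u$. Moreover
\[
\langle\bar e_\mu q,S^*q\rangle=\sum_{\nu,i,j}(S_\nu)_{ij}\re(\bar q_i\,e_\mu\bar e_\nu\,q_j)=\tr(PS_\mu),
\]
because $\re(\bar q_imq_j)$ is antisymmetric in $i,j$ if $m$ is imaginary. Bessel's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm volume}]
The lower bound follows from \eqref{intQ}. As $x\to\infty$ we have $u=O(|x|^{-2})$ and $S=O(|x|^{-1})$, so that $\nabla u^2=O(|x|^{-5})$. The function $u$ is locally Lipschitz, and Proposition \ref{prop lap} shows that $|\nabla u|^2\leqslant4|S^*q|^2$ almost everywhere. Integrating the identity of that proposition, we arrive at
\[
2\int_{\R^4}|\nabla u|^2+8\int_{\R^4}u^4\leqslant\int_{\R^4}|F_A|^2=4\pi^2k .
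\]
The sharp Sobolev inequality $\|\nabla u\|_2^2\geqslant\frac{8\pi}{\sqrt6}\|u\|_4^2$ of Aubin and Talenti \cite{Au,Ta} and \eqref{defz} give $\|\nabla u\|_2^2\geqslant\frac43\pi^2z$. Thus $z^2+2z\leqslant3k$.
\end{proof}

\section{Contracting an instanton along a section}\label{sec contract}
Now we construct the competitors for Theorem \ref{thm large} and estimate their mean energy. A unit vector $\zeta\in\HH^{k+1}$ defines a section of $E$ by orthogonal projection. We write
\[
\phi:=N^*\zeta,\qquad\eta:=K^*\zeta,\qquad s:=|\phi|^2=1-|\eta|^2 .
\]
By \eqref{dN}, the covariant derivative of this section is
\begin{equation}\label{defL}
L:=d\phi+A\phi=\sum_j\bar q_j\,dx\,\eta_j .
\end{equation}
The sections obtained in this way span every fibre. By the parametric transversality theorem, $\phi$ therefore has only finitely many zeros for almost every $\zeta$.

Away from the zeros let $\vartheta:=L\phi^{-1}$ and $\theta:=\im\vartheta$. Then $\re\vartheta=ds/(2s)$. The unit section $g:=\phi/|\phi|$ is parallel for the connection $A-\theta$, which is therefore flat. For a function $h=h(s)$ we define
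\[
A_h:=A-(1-h)\theta,\qquad U:=h(1-h).
\]
Expanding around the flat connection, we find $F_{A_h}=hF_A+dh\wedge\theta-U\,\theta\wedge\theta$. We also have
\[
\bar\vartheta\wedge\vartheta=\frac{ds}s\wedge\theta-\theta\wedge\theta=\frac1s\,g(\bar L\wedge L)\bar g,\qquad
\vartheta\wedge\bar\vartheta=-\frac{ds}s\wedge\theta-\theta\wedge\theta=\frac1s\,L\wedge\bar L .
\]
Since $F_A^-=0$, it follows that
\begin{equation}\label{Fminus}
F_{A_h}^-=\frac{U+sh_s}{2s}\,g(\bar L\wedge L)^-\bar g+\frac{U-sh_s}{2s}\,(L\wedge\bar L)^- .
\end{equation}
In what follows, $\EE$ denotes the mean over $\zeta\in S^{4k+3}$ and $n:=2k+1$.

\begin{lemma}\label{lem mean}
At every point of $\R^4$, and for every function $\psi\geqslant0$, we have
\begin{align*}
2\,\EE|F_{A_h}^-|^2&=3\int_0^1\Big(|F_A|^2(U+sh_s)^2+16|Q|^2(U^2+s^2h_s^2)\Big)(1-s)^n\,\frac{ds}s,\\
\EE\big(\psi(s)|\theta|^2\big)&=6u^2\int_0^1\psi(s)\,n(1-s)^{n-1}\,ds .
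\end{align*}
\end{lemma}

\begin{proof}
We choose the basis of $\R^k$ so that the $q_j$ are orthogonal at the given point. The vector $(\phi,\eta)$ is uniformly distributed on $S^{4k+3}$, so $s$ has density $2kn\,s(1-s)^{2k-1}$. Given $s$, the variables $g$ and $\eta$ are independent and uniformly distributed on spheres. Let $\EE_s$ be the conditional mean. For $i\neq j$,
\[
\EE_s|\eta_j|^2=\frac{1-s}k,\qquad\EE_s|\eta_j|^4=\omega:=\frac{3(1-s)^2}{kn},\qquad\EE_s|\eta_i|^2|\eta_j|^2=\frac23\,\omega .
\]
The facts about two-forms from section \ref{sec ADHM} show that
\begin{align*}
(\bar L\wedge L)^-&=\sum_j\lambda_j\,\bar\eta_j\,(d\bar x\wedge dx)\,\eta_j,\\
(L\wedge\bar L)^-&=\sum_{i<j}(\bar q_iq_j-\bar q_jq_i)\;dx\,\im(\eta_i\bar\eta_j)\wedge d\bar x .
\end{align*}
The distribution of $\eta$ is invariant under multiplying each $\eta_j$ on the right by a unit quaternion. Hence, in both sums, different terms are orthogonal in the mean. We obtain
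\[
\EE_s|(\bar L\wedge L)^-|^2=24|P|^2\omega,\qquad
\EE_s|(L\wedge\bar L)^-|^2=\sum_{i<j}4\lambda_i\lambda_j\cdot8\cdot\frac34\cdot\frac23\,\omega=8|Q|^2\omega .
\]
Both terms of \eqref{Fminus} have values in $\im\HH$, so averaging over $g$ makes them orthogonal as well. Using $24|P|^2=|F_A|^2+8|Q|^2$, we get
\[
2\,\EE_s|F^-_{A_h}|^2=\frac{\omega}{2s^2}\Big(|F_A|^2(U+sh_s)^2+16|Q|^2(U^2+s^2h_s^2)\Big).
\]
Similarly,
\[
\EE_s|\theta|^2=\frac3{4s}\,\EE_s|L|^2=\frac{3u^2(1-s)}{ks}.
\]
Both claims follow by integrating against the density of $s$.
\end{proof}

Next we let $h$ depend on the radius. We call a smooth function $h\colon[0,\infty)\times(0,1]\to[0,1]$ a \emph{profile} if it has the following properties:
\begin{itemize}
\item $h=1$ for all large $r$;
\item $h=1$ near every point $(r,0)$ with $r>1$;
\item $h=0$ near every point $(r,0)$ with $r<1$.
\end{itemize}
Suppose that $\phi$ has finitely many zeros. Over $\{r>1\}$ and over $\{\phi\neq0\}$ we take the pull-back of $E$, over $\{0<r<1\}$ we take the trivial bundle, and we glue the two by the unit section $g$. Then $B_\zeta(r):=A_{h(r,\cdot)}$ is a smooth connection on this bundle. It is defined away from the origin and from the zeros of $\phi$ on the unit sphere, and it equals $\hat A$ for large $r$. Its slices have charge $k$ for $r>1$ and charge $0$ for $r<1$.

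\begin{prop}\label{prop mean}
Let $\alpha\geqslant(z^2+k)/(2k)$ and $y\geqslant z/k$. If $h$ is a profile and $h=1$ for $r\geqslant r_0$, then
\[
\EE\,\YM(B_\zeta;B^5_{r_0})\leqslant4\pi^2k\big(r_0-1+\mathcal F(h)\big),
\]
where
\[
\mathcal F(h):=\int_0^\infty\!\!\int_0^1\Big(3\big(\alpha(U^2+s^2h_s^2)+2sUh_s\big)\frac{(1-s)^n}s+y\,r^2h_r^2\,n(1-s)^{n-1}\Big)\,ds\,dr .
\]
The integrand is non-negative. In particular, $\hat A$ is not minimizing if $\mathcal F(h)<1$.
\end{prop}

\begin{proof}
We insert \eqref{CW} into \eqref{slices}. The charges of the slices contribute $4\pi^2k(r_0-1)$. The integral of $|F^-|^2$ is conformally invariant, so its mean is given by Lemma \ref{lem mean} and \eqref{intQ}. This produces the first term of $\mathcal F$, with $1+(z^2-k)/(2k)$ in place of $\alpha$.

For the second term we note that $\|\p_rB_\zeta\|^2_{L^2(S^4)}=\int_{\R^4}4v^2h_r^2|\theta|^2$. We apply Lemma \ref{lem mean} with $\psi=h_r^2$ and use
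\[
6\int_{\R^4}4v^2u^2\leqslant24\Big(\int_{\R^4}v^4\Big)^{1/2}\Big(\int_{\R^4}u^4\Big)^{1/2}=4\pi^2z .
\]
The integrand of $\mathcal F$ is non-negative because $\alpha\geqslant1$. Finally, if $\mathcal F(h)<1$, then $B_\zeta$ has less energy than $\hat A$ for a set of $\zeta$ of positive measure. Almost all of these connections are admissible in every larger ball.
\end{proof}

\section{Instantons of large charge}\label{sec large}
It remains to choose the profile. We use one that is scale invariant around the new singular points. Let
\[
\gamma:=\prod_{j=1}^n\frac{2j}{2j+1},\qquad\nu_k:=(2n+1)\gamma^2=\prod_{j=1}^n\frac{4j^2}{4j^2-1}.
\]
Wallis' formula shows that $1<\nu_k<\pi/2$.

\begin{prop}\label{prop crit}
Let $\alpha$ and $y$ be as in Proposition \ref{prop mean}, let $\nu\geqslant\nu_k$ and set $\beta:=\frac32\alpha+y$. If
\begin{equation}\label{crit}
\pi^2\,y\,(\nu\beta-y)\Big(\big(\alpha+\tfrac y3\big)^2-1\Big)<16\alpha^2,
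\end{equation}
then $\hat A$ is not minimizing.
\end{prop}

\begin{proof}
Let $H\colon\R\to[0,1]$ be smooth, equal to $0$ near $-\infty$ and equal to $1$ near $+\infty$. Then
\[
h:=H(\xi),\qquad\xi:=\gamma\,\frac{r-1}{\sqrt s},
\]
is a profile, with $sh_s=-\frac12\xi H'$ and $h_r=\gamma H'/\sqrt s$. Since the integrand of $\mathcal F$ is non-negative, we may extend the integration to all $r\in\R$. We substitute $\xi$ for $r$ and use the Beta integrals
\[
\int_0^1\frac{(1-s)^n}{\sqrt s}\,ds=2\gamma,\qquad\int_0^1\sqrt s\;n(1-s)^{n-1}ds=\gamma,\qquad\int_0^1\frac{n(1-s)^{n-1}}{\sqrt s}\,ds=\frac{\nu_k}\gamma .
\]
This gives $\mathcal F(h)\leqslant\mathcal J(H)$, where now $U=H(1-H)$ and
\[
\mathcal J(H):=\int_\R\Big(\big(\beta\xi^2+2y\xi+y\nu\big)H'^2+6\alpha U^2-6\xi UH'\Big)\,d\xi .
\]
Define $\ell>0$ and a new variable $\tau$ by
\[
\ell^2:=\frac{y(\nu\beta-y)}{\beta^2},\qquad\xi=\ell\sinh\tau-\frac y\beta .
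\]
Then $\beta\xi^2+2y\xi+y\nu=\beta\ell^2\cosh^2\tau$. We evaluate $\mathcal J$ at
\[
H_0:=\tfrac12\big(1+\tanh(\tau-\tau_0)\big),\qquad\coth\tau_0:=\alpha+\tfrac y3 .
\]
For this function $dH_0/d\tau=2U$ and $U=\frac14\cosh^{-2}(\tau-\tau_0)$. Consequently
\[
\int_\R U^2\cosh\tau\,d\tau=\frac\pi{32}\cosh\tau_0,\qquad\int_\R U^2\sinh\tau\,d\tau=\frac\pi{32}\sinh\tau_0,\qquad\int6U\,dH_0=1,
\]
and we obtain
\[
\mathcal J(H_0)=\frac{\pi\ell}{32}\big((4\beta+6\alpha)\cosh\tau_0-12\sinh\tau_0\big)+\frac y\beta
=\frac{3\pi\ell}8\sqrt{\big(\alpha+\tfrac y3\big)^2-1}+\frac y\beta .
\]
Since $1-y/\beta=3\alpha/(2\beta)$, condition \eqref{crit} says precisely that $\mathcal J(H_0)<1$.

Finally, $U=O(\xi^{-2})$ and $H_0'=O(|\xi|^{-3})$ at infinity. Making $H_0$ constant near $\pm\infty$ with a cut-off at scale $\Lambda$ therefore changes $\mathcal J$ by $O(\Lambda^{-3})$. For large $\Lambda$ we obtain a profile with $\mathcal F(h)<1$.
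\end{proof}

\begin{proof}[Proof of Theorem \ref{thm large}]
By Theorem \ref{thm volume} we may take
\[
y=y_k:=\frac{\sqrt{3k+1}-1}k=\frac3{\sqrt{3k+1}+1},\qquad\alpha=2-y_k .
\]
With this choice \eqref{crit} becomes
\[
\Gamma(y,\nu):=\frac{y\,\big(6\nu-(2+\nu)y\big)(3-2y)(9-2y)}{18\,(2-y)^2}<\frac{16}{\pi^2}=1.6211\ldots
\]
For $0<y\leqslant0.56$ and $\nu\geqslant\frac32$, the function $\Gamma$ is increasing in $y$, because
\[
\p_y\log\Gamma=\frac1y+\frac2{2-y}-\frac{2+\nu}{6\nu-(2+\nu)y}-\frac2{3-2y}-\frac2{9-2y}\geqslant1.7+1-0.5-1.1-0.3>0 .
\]
If $k\geqslant7$, then $y_k<0.53$ and $\nu_k<1.58$, and $\Gamma(0.53,1.58)<1.592$. If $k=6$, then $y_6<0.56$ and
\[
\nu_6=\frac1{27}\bigg(4^{13}\Big/\binom{26}{13}\bigg)^2=\frac1{27}\Big(\frac{67108864}{10400600}\Big)^2<1.542,
\]
and $\Gamma(0.56,1.542)<1.616$. In both cases Proposition \ref{prop crit} applies.
\end{proof}

For large $k$ the cone does not even have the right order of energy.

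\begin{cor}
There is a universal constant $C$ such that every instanton of charge $k$ is the boundary value of an admissible connection on $B_1^5$ with energy at most $Ck^{3/4}$.
\end{cor}

\begin{proof}
Fix a smooth function $H\colon\R\to[0,1]$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$. Let $\delta:=k^{-1/4}$ and
\[
h:=H\Big(\frac{r-1}{\delta\,w(s)}\Big),\qquad w(s):=\sqrt{\frac{ks}{1+ks}} .
\]
Then $|sh_s|\leqslant C$, and the integrand of $\mathcal F$ vanishes unless $|r-1|\leqslant\delta w(s)$. Taking $\alpha=2$ and $y=\sqrt{3/k}$, we get
\[
\mathcal F(h)\leqslant C\delta\int_0^1w\,(1-s)^n\,\frac{ds}s+\frac{Cy}\delta\int_0^1\frac{n(1-s)^{n-1}}w\,ds\leqslant C\Big(\delta+\frac y\delta\Big)\leqslant Ck^{-1/4}.
\]
We apply Proposition \ref{prop mean} with $r_0=1+2\delta$ and rescale.
\end{proof}

\begin{rmk}\label{rmk gap}
For $k=3,4,5$, condition \eqref{crit} fails at $z=\sqrt{3k+1}-1$ but holds at $0.95$ times this value. Hence an improvement of the upper bound in Theorem \ref{thm volume} by five percent for these three charges would complete the classification of minimizing instanton cones. We do not know whether such an improvement holds.
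\end{rmk}

\section{Jackiw--Nohl--Rebbi instantons}\label{sec JNR}
We now come to the instantons of \cite{JNR}. Given distinct points $p_0,\dots,p_k\in S^4$ and weights $m_0,\dots,m_k>0$, let
\begin{equation}\label{JNR}
\rho:=v\sum_{j=0}^k\frac{m_j}{|X-p_j|^2},\qquad A_\rho:=-\tfrac12\im\big((\bar\p\log\rho)\,dx\big),\qquad\bar\p:=\sum_\mu\bar e_\mu\p_\mu .
\end{equation}
The $j$-th term of $\rho$ is a positive multiple of $|x-x_j|^{-2}$ if $p_j$ has the coordinate $x_j$, and it is the constant $m_j/4$ if $p_j=\infty$. By \cite{JNR}, the connection $A_\rho$ extends to an instanton of charge $k$ on $S^4$. Up to gauge, rotating this instanton amounts to rotating the points $p_j$.

We lower the charge by letting one weight tend to zero. In view of \eqref{slices}, what matters is the $L^2$-length of this path. (For $k=1$ such lengths were studied by Groisser and Parker \cite{GP}.)

\begin{prop}\label{prop JNR}
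Let $\rho=1+\sum_{j=1}^kc_j|x-x_j|^{-2}$ with $k\geqslant2$, distinct points $x_j$ and $c_j>0$. If $\rho-1\geqslant\frac83v$ on $\R^4$, then the cone over $A_\rho$ is not minimizing.
\end{prop}

\begin{proof}
For $0\leqslant\ep\leqslant\frac38$ let
\[
\rho_\ep:=\ep+\tfrac38(\rho-1)\geqslant\ep+v,\qquad A_\ep:=A_{\rho_\ep}.
\]
Then $A_{3/8}=A_\rho$. The instanton $A_\ep$ has charge $k$ for $\ep>0$ and charge $k-1$ for $\ep=0$. The singularity of \eqref{JNR} at $x_j$ is removed by the gauge transformation $(x-x_j)/|x-x_j|$, which does not depend on $\ep$. In these gauges $A_\ep$ is smooth in both variables on $S^4\times[0,\frac38]$, except at $(\infty,0)$.

Since $\rho_\ep$ is harmonic away from its poles,
\[
|\p_\ep A_\ep|^2=\tfrac34|\nabla\rho_\ep^{-1}|^2=\tfrac18\Delta\rho_\ep^{-2}.
\]
For $\ep>0$ the function $\rho_\ep^{-2}$ is smooth and bounded on $\R^4$, and its gradient is $O(|x|^{-3})$. So we may integrate by parts. We have $\Delta v^2=8(1-3v)v^3$, and the volume element for radial functions is $\pi^2(1-v)v^{-3}dv$. Discarding the region where $\Delta v^2<0$, we find
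\[
\|\p_\ep A_\ep\|^2_{L^2(S^4)}=\frac12\int_{\R^4}\rho_\ep^{-2}\Delta v^2\leqslant4\pi^2\int_0^{1/3}\frac{(1-3v)(1-v)}{(\ep+v)^2}\,dv .
\]
On $[0,\frac13]$ the numerator lies between $0$ and $1$, and its integral is $c:=\frac4{27}$. As $(\ep+v)^{-2}$ is decreasing, it follows that
\[
\|\p_\ep A_\ep\|^2_{L^2(S^4)}\leqslant4\pi^2\int_0^c\frac{dv}{(\ep+v)^2}=\frac{4\pi^2c}{\ep(\ep+c)} .
\]
In the parameter $t$ given by $\ep=c\sinh^2\big(t/(2\sqrt c)\big)$, this reads $\|\p_tA_\ep\|^2_{L^2(S^4)}\leqslant4\pi^2$. The value $\ep=\frac38$ corresponds to
\[
t_0=\frac4{\sqrt{27}}\operatorname{arsinh}\sqrt{\frac{81}{32}}<0.77\cdot1.25<1 .
\]
The function $t=t_0(1-1/r)$ satisfies $\int_1^\infty r^2t'^2\,dr=t_0^2<1$. By approximation, there is a smooth non-decreasing function $t(r)$ which vanishes exactly for $r\leqslant1$, equals $t_0$ for large $r$, and satisfies $\int_1^\infty r^2t'^2\,dr<1$.

The corresponding path $B(r):=A_{\ep(r)}$ is an admissible connection. Its only singularities are the origin and the point of the unit sphere with $x=\infty$. By \eqref{slices}, for large $r_0$,
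\[
\YM(B;B^5_{r_0})\leqslant4\pi^2\Big(kr_0-1+\int_1^\infty r^2t'^2\,dr\Big)<4\pi^2kr_0 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor JNR}
The cone over a Jackiw--Nohl--Rebbi instanton of charge $k\geqslant3$ is not minimizing.
\end{cor}

\begin{proof}
After relabelling, rotating and multiplying $\rho$ by a constant, we can assume that $p_0=\infty$ and that $m_0=4$ is the smallest weight. Since $|X-p_j|\leqslant2$, we then have $\rho-1\geqslant kv$, and Proposition \ref{prop JNR} applies.
\end{proof}

\section{Balanced instantons of low charge}\label{sec low}
Every instanton of charge two is of Jackiw--Nohl--Rebbi type \cite{Ha}, but the estimate in Corollary \ref{cor JNR} is too crude in this case. Here we use the M\"obius group to obtain a better representation. The following lemma is standard.

\begin{lemma}\label{lem bal}
Let $A$ be an instanton. If $\hat A$ is minimizing, then $A$ is balanced. If both $A$ and its pull-back under a M\"obius transformation $\Phi$ are balanced, then $\Phi$ is a rotation.
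\end{lemma}

\begin{proof}
Let $e\in\R^5$ be a unit vector, and let $\chi(r)$ be a cut-off function equal to $1$ near $0$. We pull $\hat A$ back by the flow of $V=\chi(r)e$. Up to sign, the first variation of the energy is
\[
\int_{\R^5}\Big(|F_{\hat A}|^2\operatorname{div}V-2\sum_{i,j,l}\langle F_{ij},F_{il}\rangle\,\p_jV_l\Big)=-\int_{S^4}(e\cdot X)\,|F_A|^2,
\]
where we used that $F_{\hat A}$ has no radial component. This proves \eqref{bal}.

For the second claim, note that the measure $|F_A|^2$ is transported by M\"obius transformations. Up to a rotation, $\Phi^{-1}$ is the time-$t$ map $\Phi_t$ of the gradient flow of some linear function $e\cdot X$. The function $t\mapsto\int_{S^4}(e\cdot\Phi_t)|F_A|^2$ is strictly increasing and vanishes at $0$. Hence $t=0$.
\end{proof}

\begin{prop}\label{prop two}
After a rotation, every balanced instanton of charge two is gauge equivalent to $A_\rho$, where
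\[
\rho=1+\frac{2\kappa}{1-\kappa^2}\Big(\frac1{|x-p|^2}+\frac1{|x+p|^2}\Big),\qquad p=\sqrt{\frac{1-\kappa}{1+\kappa}},\qquad\frac12\leqslant\kappa<1 .
\]
\end{prop}

\begin{proof}
We use the notation of section \ref{sec ADHM}, without the normalization $b^*b=1$. By \eqref{dR}, the function $R$ determines $a^*a$, $b^*a$ and $b^*b$. It therefore determines $(a,b)$ up to $Sp(3)$, and $A$ up to gauge.

Since $R$ is a linear combination of $1$, $x_\mu$ and $|x|^2$, we can write
\[
vR=\mathcal R(1,X),\qquad\mathcal R(X_0,X):=X_0R_0+\sum_{i=1}^5X_iR_i,
\]
with real symmetric $2\times2$ matrices $R_i$. The linear function $\mathcal R$ is positive definite on the closed future light cone, apart from the origin. M\"obius transformations of $A$ act on $\mathcal R$ by Lorentz transformations.

The function $\det\mathcal R$ is proper on the unit hyperboloid. After a M\"obius transformation, it thus attains its minimum at $(1,0)$. After replacing $D$ by $DT$, we also have $R_0=1$, and then $\tr R_i=0$ for $i\geqslant1$. The traceless symmetric matrices form a plane, on which conjugation by $O(2)$ induces all isometries. By the singular value decomposition, we can therefore arrange that
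\[
vR=\begin{pmatrix}1+\kappa X_1&\kappa'X_2\\ \kappa'X_2&1-\kappa X_1\end{pmatrix},\qquad0\leqslant\kappa'\leqslant\kappa<1 .
\]
Up to conjugation, this matrix is invariant under the rotations $\operatorname{diag}(-1,-1,-1,-1,1)$ and $\operatorname{diag}(1,1,-1,1,-1)$. These have no common fixed vector, so the corresponding instanton is balanced. By Lemma \ref{lem bal}, the M\"obius transformation that we applied was a rotation.

In the coordinate $x$ we now have
\[
R=\begin{pmatrix}1+\kappa+(1-\kappa)|x|^2&2\kappa'x_0\\2\kappa'x_0&1-\kappa+(1+\kappa)|x|^2\end{pmatrix}.
\]
Hence the columns of $a$ and $b$ satisfy
\[
|a_1|^2=|b_2|^2=1+\kappa,\qquad|a_2|^2=|b_1|^2=1-\kappa,\qquad b_2^*a_1=b_1^*a_2=\kappa',
\]
and the pair $a_1,b_2$ is orthogonal to the pair $a_2,b_1$. These four vectors lie in $\HH^3$, and $a_1,b_2$ are independent. So $a_2,b_1$ are dependent, which means that $\kappa'=1-\kappa$. In particular $\kappa\geqslant\frac12$.

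Let $\zeta$ be the unit vector in the direction of $a_1-\frac{\kappa'}{1+\kappa}b_2$. Then
\[
D^*\zeta=\binom{w}{0},\qquad w:=\sqrt{\frac{4\kappa}{1+\kappa}} .
\]
Thus the vector $\eta$ of section \ref{sec contract} is real, and $1-s=w^2R_{22}/\det R$. A short calculation gives
\[
R_{22}=(1+\kappa)(p^2+|x|^2),\qquad\det R-w^2R_{22}=(1-\kappa^2)\,|x-p|^2|x+p|^2 ,
\]
and therefore $1/s=\rho$.

Away from $\pm p$, we choose the gauge in which $\phi=\sqrt s$. Since $\eta$ is real, \eqref{defL} takes the form $d\log\phi+A=m\,dx$ for some quaternion valued function $m$. The real part of this equation gives $m=-\frac12\bar\p\log\rho$, and the imaginary part then gives $A=A_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm small}]
The cone over the basic instanton is minimizing by \cite[Theorem 1.2]{Pe}. Conversely, assume that $\hat A$ is minimizing. Then $k\leqslant2$ by Corollary \ref{cor JNR}, and $A$ is balanced by Lemma \ref{lem bal}.

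If $k=2$, then Proposition \ref{prop two} applies. The function $\rho$ given there satisfies
\[
\rho-1\geqslant\frac{4\kappa}{1-\kappa^2}\,\frac1{p^2+|x|^2}\geqslant\frac83\,v ,
\]
by the inequality between the harmonic and the arithmetic mean. This contradicts Proposition \ref{prop JNR}.

Hence $k=1$. Every instanton of charge one is a M\"obius transform of the basic instanton \cite{At}, which is balanced. By Lemma \ref{lem bal} the transformation is a rotation, and so $A$ is the basic instanton.
\end{proof}

\end{document}
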